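\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Idet}{I^{\mathrm{det}}_{n,m,r}}
\newcommand{\Ipf}{I^{\mathrm{pfaff}}_{2n,2r}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ch}{char}

\title{Ideals, Determinants, and a Single Pivot:\\ Hardness of Determinantal Ideals Without Straightening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Andrews and Forbes that one oracle call to any nonzero polynomial in the ideal of $r \times r$ minors suffices to approximate the $\Theta(r^{1/3}) \times \Theta(r^{1/3})$ determinant in depth three. The proof covers their full statement, over every field and for every polynomial in the border of $r$-vertex branching programs. In place of the straightening law and the combinatorics of Young tableaux, it uses one step of block Gaussian elimination. The analogous theorem for Pfaffian ideals, and the exact version due to Dey and Guo, each follow in a paragraph.
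\end{abstract}

\section{Introduction}

Many problems in algebraic complexity call for a lower bound against every nonzero polynomial in an ideal. To analyze a hitting set generator, for instance, one must show that all nonzero polynomials vanishing on its image are hard. A natural strategy is to reduce one fixed hard polynomial to an arbitrary nonzero member of the ideal. Grochow proposed that this can be done for ideals of minors.

\begin{conjecture*}[{\cite[Conjecture 6.3]{Gro20}}]
Any nonzero polynomial in the ideal of $n/2 \times n/2$ minors of a generic $n \times n$ matrix can serve as the oracle in a small circuit for a determinant of order $n^{\Theta(1)}$.
\end{conjecture*}

Andrews and Forbes \cite{AF22} proved this for border complexity, using a circuit of depth three. Together with the lower bounds of Limaye, Srinivasan, and Tavenas \cite{LST21}, their theorem gives hitting set generators for low-depth circuits and lower bounds for the low-depth Ideal Proof System. The purpose of this paper is to prove their theorem by elementary means. We first recall how it has been proved before.

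\subsection{The Complexity of Ideals}

For a principal ideal, the question is whether a polynomial can be recovered from any of its nonzero multiples. Kaltofen \cite{Kal87} showed how to do this for general circuits when the degree is small, and B\"urgisser \cite{Bur04} removed the dependence on the degree of the multiple by allowing approximation. Bhattacharjee et al.\ \cite{BKR25} recently extended Kaltofen's theorem to formulas and constant-depth circuits.

Now let $\Idet$ be the ideal generated by the $r \times r$ minors of a generic $n \times m$ matrix. Andrews and Forbes expand a nonzero $f \in \Idet$ in the basis of standard bideterminants. By the straightening law of Doubilet, Rota, and Stein \cite{DRS74}, every term contains a minor of order at least $r$. They then degenerate $f$ to a single product of leading principal minors. To rule out cancellation, they track the terms using monomial orders and the tableau operators of De Concini, Eisenbud, and Procesi \cite{CEP80}. Finally, they adapt a construction of Valiant \cite{Val79} so as to control all of these minors at once. For Pfaffians they repeat the argument with the straightening law of De Concini and Procesi \cite{CP76}.

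Dey and Guo \cite{DG26} made the reduction exact, at a cost polynomial in $\deg(f)$. Their proof refines the same analysis of bideterminants and adds the isolation lemma. We know of no earlier proof of either theorem that avoids straightening.

\subsection{Our Results}

Our main contribution is a new proof of the following theorem of \cite{AF22}.

\begin{theorem}[Informal version of Theorem~\ref{thm:main} and Corollary~\ref{cor:det}]
In characteristic zero, for every nonzero $f \in \Idet$, a determinant of order $\Theta(r^{1/3})$ is approximated by a depth-three circuit of size $O(n^2m^2)$ with one $f$-oracle gate.
\end{theorem}

The idea is that we only need to understand $f$ near one matrix. Let $s \ge r$ be the least rank in which $f$ does not vanish identically. Then
\[
  f\bigl(P \cdot \diag(1,\ldots,1,t) \cdot Q\bigr) = t^e \, G(P,Q,t),
\]
where the diagonal matrix has order $s$, the exponent $e$ is positive, and $G$ is nonzero at some point $(P_0,Q_0,0)$. We know nothing else about $G$, but near that point it is almost constant. There, the oracle returns essentially the $e$th power of the last pivot $t$. A branching program supplies an affine matrix that stays near this point and whose last pivot is, up to scaling, the polynomial that the program computes. The binomial theorem then removes the exponent.

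Several ingredients are borrowed. The affine matrix is a rescaled form of Valiant's \cite{Val79}, and reading a sum over paths as a Schur complement is standard. Removing the exponent by expanding $(1+\eps g)^e$ is also the last step in \cite{AF22}. The choice of $s$ is a hybrid argument in the spirit of Kabanets and Impagliazzo \cite{KI04}, with rank-one summands in place of coordinates. Working at a point where a cofactor is nonzero is familiar from factorization \cite{Kal87,Bur04}, although we use no factorization theorem. The new observation is that the identity above is all one needs to know about $f$. In particular, we bypass the degeneration to a product of minors \cite[Proposition 3.5]{AF22}, which has other uses in that paper.

We also obtain short proofs of two further theorems.

\begin{theorem}[Informal version of Theorems~\ref{thm:pfaff} and~\ref{thm:exact}]
The same reduction works for Pfaffian ideals, as first shown in \cite{AF22}. In characteristic zero, both reductions can be made exact, as first shown in \cite{DG26}, and $O(n \deg(f))$ oracle gates suffice for this.
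\end{theorem}

\section{Preliminaries}

Throughout, $\F$ is an arbitrary field, $X$ is an $n \times m$ matrix of variables, and $1 \le r \le \min(n,m)$. A polynomial is \emph{affine} if it has degree at most one in the variables $\vec y$. A matrix is affine if all of its entries are.

\subsection{Border Complexity}

We write $O(\eps^k)$ for a polynomial whose coefficients lie in $\eps^k \F[[\eps]]$. A computation over $\F((\eps))$ \emph{approximates} $g \in \F[\vec y]$ if its output is $g + O(\eps)$.

Our approximating circuits have the form $\alpha f(A) + \beta$, where $\alpha, \beta \in \F(\eps)$ and $A$ is an affine $n \times m$ matrix over $\F(\eps)$. This is a depth-three circuit in which $nm$ addition gates feed one oracle gate, which feeds one addition gate.

The oracle may itself be an approximation $h(X,\eps) = f(X) + O(\eps)$. As in \cite[Lemma 2.3 and the proof of Theorem 3.8]{AF22}, the oracle gate then evaluates $h(X,\eps^N)$ for a suitable integer $N$. This case reduces to that of an exact oracle.

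\begin{lemma} \label{lem:oracle}
If $h(X,\eps) = f(X) + O(\eps)$, then $\alpha h(A,\eps^N) = \alpha f(A) + O(\eps)$ for all large $N$.
\end{lemma}

\begin{proof}
Let $\mu \ge 0$ bound the orders of the poles of $\alpha$ and $A$ at $\eps = 0$, and let $d = \deg_X(h)$. Since $h(X,\eps^N) - f(X) = O(\eps^N)$, we have $\alpha h(A,\eps^N) - \alpha f(A) = O(\eps^{N - \mu(d+1)})$.
\end{proof}

\subsection{Branching Programs} \label{subsec:abp}

\begin{definition}
An \emph{algebraic branching program} (ABP) on the vertices $0,1,\ldots,k$, where $k \ge 1$, assigns an affine label $\ell_{i,j}(\vec y)$, possibly zero, to each pair $i<j$. The weight of a path is the product of its labels. The ABP computes the sum of the weights of all increasing paths from $0$ to $k$.
\end{definition}

Layered ABPs are a special case. We can always increase the number of vertices by inserting isolated ones.

If an ABP over $\F((\eps))$ approximates $g$, we may assume that it is defined over $\F(\eps)$. Indeed, if its labels have poles of order at most $\mu$, then discarding the powers of $\eps$ above $\eps^{k\mu}$ changes the weight of each path by $O(\eps)$.

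\subsection{Matrix Rank}

\begin{definition}
A polynomial $f \in \F[X]$ \emph{vanishes in rank $k$} if $f(PQ) = 0$, where $P$ and $Q$ are matrices of variables of sizes $n \times k$ and $k \times m$. For $k=0$, this means $f(0)=0$.
\end{definition}

Vanishing in rank $k$ implies vanishing in all smaller ranks, by setting columns of $P$ to zero. A nonzero polynomial does not vanish in rank $\min(n,m)$, since one of $P$ and $Q$ can then be set to the identity. Every $f \in \Idet$ vanishes in rank $r-1$, because the $r \times r$ minors do. This is the only property of $\Idet$ that we use.

\section{Hardness of Determinantal Ideals}

In this section we prove the main theorem. There are two steps, both phrased in terms of the $s \times s$ matrix
\[
  D_s(t) := \diag(1,\ldots,1,t).
\]
We first show that $f$ detects the last pivot $t$. We then place the output of a branching program in that pivot.

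\subsection{Isolating a Single Pivot}

\begin{lemma} \label{lem:pivot}
Let $f \in \F[X]$ be nonzero and vanish in rank $r-1$. There are integers $s,e$ with $r \le s \le \min(n,m)$ and $1 \le e \le \deg(f)$, and a polynomial $G$ over $\F$, such that
\[
  f(P D_s(t) Q) = t^e \, G(P,Q,t) \qquad \text{and} \qquad G(P,Q,0) \neq 0.
\]
Here $P$ and $Q$ are matrices of variables of sizes $n \times s$ and $s \times m$.
\end{lemma}

\begin{proof}
Let $s$ be the least rank in which $f$ does not vanish, so $r \le s \le \min(n,m)$. The polynomial $f(PD_s(t)Q)$ is nonzero, as it equals $f(PQ)$ at $t=1$. It is zero at $t=0$, as $f$ vanishes in rank $s-1$. Its degree in $t$ is at most $\deg(f)$. Take $t^e$ to be the largest power of $t$ that divides it.
\end{proof}

\subsection{Projecting to the Determinant}

We now encode a branching program as an affine matrix. Scaling the edges by powers of a new variable $\delta$ keeps the row and column operations that diagonalize this matrix close to the identity.

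\begin{lemma} \label{lem:abp}
Let $\K$ be a field, and let $\gamma \in \K[\vec y]$ be computed by an ABP on $s+1$ vertices. There are $s \times s$ matrices $L,U$ over $\K[\delta][\vec y]$, both congruent to the identity modulo $\delta$, such that $M := L \, D_s(\delta^s \gamma) \, U$ is affine.
\end{lemma}

\begin{proof}
Put $w_{i,j} = \delta^{j-i}\ell_{i,j}$ for $i<j$, and $w_{i,j}=0$ otherwise. With these labels, every path from $0$ to $s$ gains a factor of $\delta^s$. Form the matrix $W = (w_{i,j})$, the row $u = (w_{0,j})$, and the column $v = (w_{i,s})$, where $i$ and $j$ range over $1,\ldots,s-1$. As $W$ is nilpotent, $(I-W)^{-1} = I + W + W^2 + \cdots$ has polynomial entries. Grouping the paths by length gives
\[
  \delta^s \gamma = w_{0,s} + u(I-W)^{-1}v.
\]
Therefore
\[
  \underbrace{\begin{pmatrix} I & 0 \\ u(I-W)^{-1} & 1 \end{pmatrix}}_{L}
  \begin{pmatrix} I & 0 \\ 0 & \delta^s\gamma \end{pmatrix}
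  \underbrace{\begin{pmatrix} I-W & -v \\ 0 & 1 \end{pmatrix}}_{U}
  =
  \begin{pmatrix} I-W & -v \\ u & w_{0,s} \end{pmatrix}.
\]
The right-hand side is affine, and $W$, $u$, and $v$ are divisible by $\delta$.
\end{proof}

Substituting the second lemma into the first proves the main theorem. The statement below contains \cite[Theorem 3.8]{AF22}, where the ABP is layered and has at most $r$ vertices.

\begin{theorem} \label{thm:main}
Let $f$ be a nonzero element of $\Idet$ or, more generally, a nonzero polynomial that vanishes in rank $r-1$. Let $g \in \F[\vec y]$ be approximated by an ABP on at most $r+1$ vertices. Then there are an affine $n \times m$ matrix $A$ over $\F(\eps)$ and scalars $\alpha,\beta \in \F(\eps)$ such that
\[
  \alpha f(A) + \beta = g^q + O(\eps),
\]
where $q=1$ if $\ch(\F)=0$, and $q = p^k$ for some $k \ge 0$ if $\ch(\F)=p>0$. For any $h(X,\eps) = f(X)+O(\eps)$, the same holds with an $h$-oracle gate in place of $f$.
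\end{theorem}

\begin{proof}
Take $s$, $e$, and $G$ from Lemma~\ref{lem:pivot}. The field $\K = \F(\eps)$ is infinite, so there are matrices $P_0,Q_0$ over $\K$ with $c := G(P_0,Q_0,0) \neq 0$.

Since $s \ge r$, some ABP over $\K$ on the vertices $0,\ldots,s$ computes a polynomial $\tilde g = g + O(\eps)$. Multiply each label $\ell_{0,j}$ by $\eps$, and then add $1$ to $\ell_{0,s}$. The new ABP computes $\gamma := 1+\eps \tilde g$. Let $M = L D_s(\delta^s\gamma) U$ be the affine matrix given by Lemma~\ref{lem:abp}. By Lemma~\ref{lem:pivot},
\[
  f(P_0 M Q_0) = (\delta^s\gamma)^e \, G(P_0L,\, UQ_0,\, \delta^s\gamma).
\]
The last factor is congruent to $G(P_0,Q_0,0) = c$ modulo $\delta$. Hence, for some $R \in \K[\delta][\vec y]$,
\begin{equation} \label{eq:power}
  f(P_0MQ_0) = c\,\delta^{se}\,(\gamma^e + \delta R).
\end{equation}

Write $e = qb$, where $q=1$ in characteristic zero and $q$ is the largest power of $p$ dividing $e$ in characteristic $p$. Then $b \neq 0$ in $\F$, and
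\[
  \gamma^e = (1+\eps^q \tilde g^{\,q})^b = 1 + b\,\eps^q g^q + O(\eps^{q+1}).
\]
The polynomial $R$ has finitely many coefficients, so setting $\delta$ to a large enough power of $\eps$ makes $\delta R = O(\eps^{q+1})$. For this $\delta$, the matrix $A := P_0MQ_0$ is affine over $\F(\eps)$, and \eqref{eq:power} gives
\[
  \frac{1}{b\,\eps^q}\left(\frac{f(A)}{c\,\delta^{se}} - 1\right) = g^q + O(\eps).
\]
The claim about $h$ follows from Lemma~\ref{lem:oracle}.
\end{proof}

As in \cite{AF22}, the theorem specializes to the determinant and to iterated matrix multiplication.

\begin{corollary} \label{cor:det}
The conclusion of Theorem~\ref{thm:main} holds for $g = \det_k$ with $k = \Theta(r^{1/3})$, and the resulting circuit has size $O(n^2m^2)$. The conclusion also holds for $g = \mathrm{IMM}_{w,d}$, the $(1,1)$ entry of a product of $d$ generic $w \times w$ matrices, whenever $w(d-1)+2 \le r$.
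\end{corollary}

\begin{proof}
Over any field, $\det_k$ has an ABP on $O(k^3)$ vertices, by Mahajan and Vinay \cite[Theorem 2]{MV97}. Each of the $nm$ entries of $A$ is a sum of at most $k^2+1 = O(nm)$ terms, which gives the size bound. The ABP that defines $\mathrm{IMM}_{w,d}$ has $w(d-1)+2$ vertices.
\end{proof}

\section{Hardness of Pfaffian Ideals}

Let $Y$ be a generic $2n \times 2n$ skew-symmetric matrix with zero diagonal, and let $\Ipf$ be the ideal generated by the Pfaffians of its principal submatrices of order $2r$. The Pfaffian theorem \cite[Theorem 4.4]{AF22} turns out to follow from the determinantal one by a linear substitution.

\begin{theorem} \label{thm:pfaff}
Theorem~\ref{thm:main} also holds for every nonzero $f \in \Ipf$, with $A$ an affine $2n \times 2n$ skew-symmetric matrix with zero diagonal.
\end{theorem}

\begin{proof}
Let $X$ be a generic $2n \times 2n$ matrix and put $f'(X) := f(X - X^\top)$. Setting the entries of $X$ below the diagonal to zero recovers $f$, so $f' \ne 0$. If $X = PQ$ with inner dimension $r-1$, then $X - X^\top$ has rank at most $2r-2$. Its principal submatrices of order $2r$ are singular, so their Pfaffians are zero. Thus $f'$ vanishes in rank $r-1$. Apply Theorem~\ref{thm:main} to $f'$ to obtain an affine matrix $B$, and take $A = B - B^\top$. Lemma~\ref{lem:oracle} again handles approximate oracles.
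\end{proof}

Mahajan, Subramanya, and Vinay \cite[Theorem 12]{MSV04} give an ABP on $O(k^3)$ vertices for the Pfaffian of order $2k$. We may therefore take $g$ to be a Pfaffian of order $\Theta(r^{1/3})$.

\section{Exact Computation}

When the field is large and the ABP is exact, our construction involves only small powers of $\eps$. Interpolation then recovers the theorem of Dey and Guo \cite{DG26}.

\begin{theorem} \label{thm:exact}
Let $f \in \F[X]$ be a nonzero polynomial of degree $d$ that vanishes in rank $r-1$, and let $T = (2\min(n,m)+1)d$. Suppose that $|\F| > T$ and that $\ch(\F)$ is zero or greater than $d$. If $g$ is computed by an ABP over $\F$ on at most $r+1$ vertices, then
\[
  g = \sum_{i=0}^{T} \alpha_i f(A_i)
\]
for some scalars $\alpha_i \in \F$ and affine matrices $A_i$ over $\F$.
\end{theorem}

\begin{proof}
Follow the proof of Theorem~\ref{thm:main} with $\tilde g = g$. The polynomial $G(P,Q,0)$ has degree at most $2d < |\F|$, so we can choose $P_0$ and $Q_0$ over $\F$. Then $c \in \F$, and $L$, $U$, $M$, and $R$ are defined over $\F[\eps,\delta]$. Setting $\delta = \eps^2$ in \eqref{eq:power} gives
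\[
  f(P_0MQ_0) = c\,\eps^{2se}\bigl(1 + e\,\eps\, g + O(\eps^2)\bigr).
\]
The coefficient of $\eps^{2se+1}$ is $ce \cdot g$, and $ce \neq 0$ because $1 \le e \le d$. The entries of $M$ have degree at most $2s+1$ in $\eps$, so the left-hand side has degree at most $T$ in $\eps$. Each of its coefficients is therefore an $\F$-linear combination of its values at $T+1$ distinct points $\eps \in \F$.
\end{proof}

Applying this theorem to $f(X-X^\top)$ gives the exact reduction for Pfaffian ideals as well.

\end{document}
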